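# Tight Bounds for Sorted Top-k in Any Constant Number of Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Mao and Peres determined the number of comparisons needed to find the best $k$ of $n$ items, in order, in $r$ rounds. For $r\ge3$ their bounds leave a polylogarithmic gap. We close this gap up to a constant factor, for every fixed $r\ge3$ and every $k$, both with and without noise. In particular, noisy sorting takes $\Theta(n^{1+1/r}\log^{2/r}n)$ comparisons, and noisy maximum finding takes $\Theta(n\sqrt{\log^{(r-2)}n})$. Without noise, the known lower bound is the truth for $r\ge4$ but not for $r=3$: at $k=\lfloor\sqrt n\rfloor$ the zero-error complexity is $\Theta(n\sqrt{\log^*n})$.

## 1. Introduction

There are $n$ items with an unknown strict order, and rank 1 is best. The *sorted top-$k$* problem asks for the items of ranks $1,\dots,k$, in order. A randomized $r$-round algorithm submits $r$ batches of comparisons. Each batch may depend on earlier answers. We consider three complexity measures.

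- $\mathsf{LV}_r(n,k)$: answers are correct, the algorithm never errs, and the cost is the expected number of comparisons.
- $\mathsf{MC}_r(n,k)$: answers are correct, the algorithm succeeds with probability at least $2/3$, and the cost is the worst-case number of comparisons.
- $\mathsf N_r(n,k)$: as for $\mathsf{MC}_r$, but each answer is independently wrong with probability $1/3$. Comparisons may be repeated.

The first and third are the models of [BMP]. All three are nondecreasing in $k$.

Logarithms are binary. We write $\log^{(j)}$ for the $j$-fold iterated logarithm, and $\log^*x$ for the least $j\ge0$ with $\log^{(j)}x\le1$. Throughout, $r$ is fixed, $n$ is sufficiently large, and implied constants depend only on $r$.

### Previous results

Braverman, Mao and Peres [BMP] settled $r=1,2$. For $r\ge3$ they showed that $\mathsf{LV}_r$ and $\mathsf N_r$ lie between
$$\Omega\big((n^2k^{r-1})^{1/r}+n\big)\quad\text{and}\quad O\big(((n^2k^{r-1})^{1/r}+n)\operatorname{polylog}n\big).$$
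To my knowledge these remain the best bounds for general $k$. Their noiseless bounds match when $k>n^{(2r-2)/(2r-1)}$, extending the bound $\Theta(n^{1+1/r})$ for sorting [AAV, AA]. They posed tight bounds for $r>2$, without and with noise, as their two open problems.

With noise, $\Omega(n\log k)$ comparisons are needed in any number of rounds [FRPU, CMM]. Goyal and Saks [GS] and Cohen-Addad, Mallmann-Trenn and Mathieu [CMM] gave iterated-logarithm tradeoffs for the noisy maximum, and [CMM] also treats unsorted top-$k$. For the maximum, the upper bound is $O(n\log^{(r-O(1))}n)$. These tradeoffs are tight up to an additive constant in the number of rounds, so they do not determine the order of growth for a given $r$.

### New results

**Theorem 1 (noisy comparisons).** Let $r\ge3$, $1\le k\le n$ and $L=\log(2k)$. Then
$$\mathsf N_r(n,k)=\Theta\Big((n^2k^{r-1}L^2)^{1/r}+nL+n\sqrt{L\log^{(r-2)}n}\Big).$$

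The cases $k=n$ and $k=1$ give the bounds for sorting and for the maximum stated in the abstract.

**Theorem 2 (noiseless comparisons).** Let $1\le k\le n$.

1. For $r\ge4$, $\ \mathsf{LV}_r(n,k)=\Theta\big((n^2k^{r-1})^{1/r}+n\big)$.
2. With $\ell=1+\log^*n-\log^*(\sqrt n/k)$, $\ \mathsf{LV}_3(n,k)=\Theta\big((nk)^{2/3}+n\sqrt\ell\big)$.
3. For $r\ge3$, $\ \mathsf{MC}_r(n,k)=\Theta\big((n^2k^{r-1})^{1/r}+n\big)$.

Both the upper and the lower bounds of [BMP] are thus improved. The main new lower bounds are the first and third terms of Theorem 1 and the term $n\sqrt\ell$. The theorems answer both open problems of [BMP] for sorted top-$k$ and for sorting. We do not settle their version for unsorted top-$k$.

Sections 3 and 4 prove the upper bounds. Sections 5–7 prove the lower bounds.

## 2. Tools for the upper bounds

We use two published results.

**Fact A** [AAV]. For fixed $t\ge1$, one can sort $m$ items in $t$ noiseless rounds, without error, using $O(m^{1+1/t})$ expected comparisons.

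**Fact B** [BMP]. Sorted top-$k$ on $m$ items can be solved in one noisy round with $O(m^2\log(2k))$ comparisons. By parallel repetition, the error probability can be made $0.01$.

In the analysis of algorithms we identify items with their ranks. A set *separates* two items if it has a member strictly between them.

A *reliable comparison* is a majority of $O(\log n)$ repetitions that errs with probability at most $n^{-10}$. We analyze the *ideal execution*, in which reliable comparisons are always right. It agrees with the real execution with probability $1-o(1)$. It suffices to bound its expected cost, because aborting at 100 times that bound adds at most $0.01$ to the error probability.

The following random-walk estimator comes from [BMW, BMP].

**Lemma 3.** Let $p_1<\dots<p_m$ be pivots whose order is known. Let $x$ be another item, and suppose exactly $j$ pivots are better than $x$. Given one answer for each pair $(x,p_i)$, independently wrong with probability at most $\varepsilon$, one can compute $\hat j\in\{0,\dots,m\}$ such that, for every integer $e$,
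$$\Pr[\hat j=j+e]\le(2\sqrt\varepsilon)^{|e|}.$$

*Proof.* Put $Y_i=1$ if $p_i$ is reported better than $x$, and $Y_i=-1$ otherwise. Let $\hat j$ maximize $\sum_{i\le\hat j}Y_i$. If $\hat j=j+e$, then at least half of the $|e|$ answers between these two indices are wrong. This has probability at most $2^{|e|}\varepsilon^{|e|/2}$. ∎

## 3. Noiseless algorithms

Let $M\ge n$ be the target cost, and put
$$d=M/n,\qquad s=\lceil\sqrt M\rceil,\qquad \mu=ks/n.$$
Let $S=\{\sigma_1<\dots<\sigma_s\}$ be a uniformly random $s$-subset of the items. Such a sorted sample is also used in [BB, BMW]. Set $\sigma_0=0$, and $\sigma_j=n+1$ for $j>s$. Independently, let $S_0$ contain each item with probability $d/n$.

The algorithm uses a set $\mathcal J$ of positive integers, chosen below.

- **Round 1.** Compare all pairs in $S$. Compare every item with every member of $S_0$.
- **Round 2.** The *pivots* are the $\sigma_j$ with $j\in\mathcal J$ and $j\le s$. Compare each pivot with all items that $S_0$ does not separate from it.
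- **Rounds 3 to $r$.** The position of every item relative to every pivot is now known. The pivots cut the other items into blocks. Use Fact A to sort each block that meets the top $k$.

The output is always correct. Round 1 has expected cost $O(M)$, and round 2 has expected cost at most $2n/d$ per pivot. We will use $O(d^2)$ pivots, so it remains to bound the cost of sorting.

We need two estimates:
$$\Pr[\sigma_j\le k]\le\binom kj(s/n)^j\le(e\mu/j)^j,\qquad \|\sigma_{j'}-\sigma_j\|_4=O\big((j'-j)n/s\big)\quad(j<j').\tag{1}$$
The first is a union bound. For the second, the $s+1$ gaps of $S$ are identically distributed, and $\Pr[\sigma_1>x]\le(1-s/n)^x$ for integers $x\ge0$. Now apply Minkowski's inequality.

### Four or more rounds

Increasing $k$ if necessary, assume $k\ge n^{(r-2)/(r-1)}$. Take $M=(n^2k^{r-1})^{1/r}\ge n$. Since $M\ge k$, we have $M^3\le n^2k^2$, and hence $\mu\ge d^2$. Also $\mu\ge k/\sqrt n\ge n^{1/6}$.

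Let $q=\lceil\mu/d^2\rceil$, $P=\lceil100d^2\rceil$ and $\mathcal J=\{q,2q,\dots,Pq\}$. By (1), the size of each of the first $P$ blocks has $4$-norm $O(k/d^2)$. Their total expected cost is
$$O\big(d^2(k/d^2)^{(r-1)/(r-2)}\big)=O\big((k^{r-1}/d^2)^{1/(r-2)}\big)=O(M).$$
Since $Pq\ge100\mu$, the remaining block is sorted with probability at most $2^{-\mu}$. Its expected cost is $o(1)$.

### Three rounds

Take $M=(nk)^{2/3}+n\sqrt\ell$ and $y=\sqrt n/k$. Then $\mu\le2d^2$ and $\mu\le2\sqrt d/y$. Put
$$P=\lceil100d^2\rceil,\quad j_1=\max(P,\lceil y\rceil),\quad j_{i+1}=\lceil2^{j_i/2}\rceil,\quad \mathcal J=\{1,\dots,P\}\cup\{j_1,j_2,\dots\}.$$
We have $j_{i+1}/4\ge2^{j_i/4}$ and $\log^*(j_1/4)\ge\log^*y-1$. So at most $\ell+1=O(d^2)$ of the $j_i$ are at most $s$, as required.

The first $P$ blocks cost $O(Pn^2/s^2)=O(M)$ in expectation. By (1) and Cauchy–Schwarz, a later block between indices $j<j'$ has expected cost
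$$O\big((e\mu/j)^{j/2}(j')^2n\big).$$

- For $j\ge P$ we have $e\mu/j\le1/16$. So the block between $j_i$ and $j_{i+1}$ costs $O(2^{-j_i}n)$, and these costs sum to $O(n)$.
- A block between $P$ and $j_1$ exists only if $y>P$. Since $e\mu/P\le1/y$, it costs $O(y^{2-P/2}n)=O(n)$.

For bounded error, take instead $M=(nk)^{2/3}+n$ and $\mathcal J=\{1,\dots,P\}$. Give up if $\sigma_P\le k$, which has probability at most $16^{-P}$.

Truncating by Markov's inequality converts these expected bounds into bounds on $\mathsf{MC}_r$. This proves all the upper bounds in Theorem 2.

## 4. Noisy algorithms

### 4.1 The case $k\le n^{1/10}$

Let $\lambda=\log^{(r-2)}n$ and $a=\lceil\sqrt{\lambda/L}\rceil$. The target cost is $M=nL+n\sqrt{L\lambda}$. We use iterated-logarithm elimination in the spirit of [GS, CMM], and make the first round both find a pivot and discard items.

**Round 1.** Choose independent uniformly random sets $S$ and $S'$ of sizes $a$ and $\lceil\sqrt n\rceil$. In parallel:

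- sort $S$ by reliable comparisons;
- find the best item $z$ of $S'$ by Fact B;
- compare every item outside $S$ with every member of $S$, using $O(L)$ repetitions, so that each majority errs with probability at most $(1000k)^{-2}$.

This costs $O(naL)=O(M)$. In the ideal execution we also take $z$ to be correct, which adds $0.01$ to the error probability. Keep the items outside $S$ for which Lemma 3, applied with pivots $S$, gives $\hat j=0$.

With probability $1-o(1)$, the set $S\cup S'$ misses the top $k$. In that case some top-$k$ item is lost with probability at most $k\sum_{e\ge1}(500k)^{-e}<0.01$. Each gap of $S$ has expected size at most $n/a$. So the expected number of survivors is at most $(n/a)\sum_{j\ge0}4^{-j}=O(n/a)$.

**Rounds $t=2,\dots,r-1$.** Discard $z$ from the survivors. Compare each survivor with $z$, using $O(L+\log^{(r-t)}n)$ repetitions, so that the majority errs with probability at most
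$$\frac1{100\,rk\log^{(r-t-1)}n}.$$
Keep the winners. These rounds lose a top-$k$ item with total probability at most $0.01$.

Round 2 has expected cost $O((n/a)(L+\lambda))=O(M)$. The expected number of items better than $z$ is at most $\sqrt n$. Hence at most $\sqrt n+n/\log^{(r-t-1)}n$ items survive round $t$, in expectation. Each of rounds $3,\dots,r-1$ therefore has expected cost $O(nL)$.

**Round $r$.** At most $\sqrt n+1$ items remain in expectation. Give up if more than $200\sqrt n$ remain. Otherwise apply Fact B, at cost $O(nL)$.

The total error probability is less than $1/3$.

### 4.2 The case $k>n^{1/10}$

In this subsection we write $L$ for $\log n$, which changes only constants. Increasing $k$ if necessary, assume $k\ge(nL)^{(r-2)/(r-1)}$. It suffices to achieve cost $O(M)$, where $M=(n^2k^{r-1}L^2)^{1/r}\ge nL$. Put $B=M/k$. From $M^r\le M^2k^{r-1}$ and $B^r=n^2L^2/k$ we get
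$$nL\le M\le k^2,\qquad B\ge n^{1/r}.\tag{2}$$

The idea is to pay for logarithmic repetition only in the last two rounds. Before then, each item has an unreliable estimate of its position. It chooses its next pivots with a density that decays geometrically away from that estimate.

Define
$$B_t=B\ \ (2\le t\le r-2),\qquad B_{r-1}=B/L,\qquad g_1=n^2/M,\qquad g_t=g_{t-1}/B_t.$$
Then $g_{r-1}=n^2L/(kB^{r-1})=B/L$.

Put each item in $S_0$ with probability $1/(100k)$, and in $S_t$ with probability $1/g_t$ for $1\le t\le r-1$, all independently. Let $R=S_1\cup\dots\cup S_{r-1}$. An item lies in $R$ with probability at most $rL/B$.

Let $K$ be the set of items better than every member of $S_0$. Then $\mathbb E|K|\le100k$ and $\Pr[|K|<k]\le0.01$. We will sort $K$. In rounds $1,\dots,r-1$, two procedures run in parallel.

#### Procedure 1: ordering the samples

All comparisons in this procedure are reliable.

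In round 1, compare each member of $R\cup S_0$ with each member of $S_0\cup S_1$. This sorts $S_0\cup S_1$ and identifies $R\cap K$. By (2), the expected cost is
$$O\Big(L\Big(\frac{nL}B+\frac nk\Big)\Big(\frac nk+\frac Mn\Big)\Big)=O\Big(\frac{n^2L^2}M+\frac{L^2M}B+\frac{Ln^2}{k^2}+\frac{LM}k\Big)=O(M).$$

In round 2, compare every item with the best member of $S_0$, if there is one. This identifies $K$ at cost $O(nL)$.

In each round $t=2,\dots,r-1$, compare every $y\in S_t\cap K$ with every $x\in R\cap K$ that $S_{t-1}$ does not separate from $y$. By induction, after round $t$ we know the order between each member of $S_t\cap K$ and each member of $R\cap K$. Given $S_0$, the expected number of pairs in round $t$ is at most
$$\sum_{y\in K}\sum_{x\ne y}\frac1{g_t}\cdot\frac{rL}B\Big(1-\frac1{g_{t-1}}\Big)^{|x-y|-1}\le2r|K|L.$$
So these comparisons cost $O(kL^2)=O(M)$ in expectation. After round $r-1$, the set $R\cap K$ is sorted.

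#### Procedure 2: locating the other items

Each $x\notin R$ has its own pivot set $P_t(x)$ in round $t$, starting with $P_1(x)=S_1$. Items outside $K$ stop after round 2.

In round $t\le r-2$, compare $x$ with each member of $P_t(x)$ a constant number of times. Let $j_t(x)$ be the number of these pivots that are better than $x$. Lemma 3 with $\varepsilon=1/64$ gives an estimate $\hat j_t(x)$ such that, conditionally on the samples and the past,
$$\Pr[\hat j_t(x)=j_t(x)+e]\le4^{-|e|}.\tag{3}$$

Define *cell $j$* to be the set of items in $K\setminus P_t(x)$ that have exactly $j$ better members of $P_t(x)$. Let $N_j$ be the number of members of $S_{t+1}$ in cell $j$. Form $P_{t+1}(x)$ as follows.

- **(i)** Keep the $i$-th best member of $P_t(x)$ if it lies in $K$ and $|i-\hat j_t(x)|\le\lceil L\rceil+1$.
- **(ii)** For each $j$, include each member of $S_{t+1}$ in cell $j$ independently with probability
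$$2^{-|j-\hat j_t(x)|}\min(1,B_{t+1}/N_j).$$

By the end of round $t$, Procedure 1 has supplied all the order information needed for these steps.

In round $r-1$, compare $x$ *reliably* with every member of $P_{r-1}(x)$.

**Lemma 4.** Procedure 2 has expected cost $O(M)$.

*Proof.* Round 1 costs $O(n^2/g_1)=O(M)$. For later rounds, condition on $S_0$. We claim that round $t\ge2$ involves $O(|K|(B_t+L))$ pairs in expectation. This suffices: rounds before $r-1$ use $O(1)$ repetitions, and round $r-1$ costs $O(k(B/L+L)L)=O(M)$.

For $t\ge3$, only items of $K$ take part, and $\mathbb E|P_t(x)|\le3B_t+O(L)$.

For $t=2$ we count by pivots. Extend $j_1$ to all items, and for an upper bound pretend that $\hat j_1(x)$ is computed for every $x\notin S_1$. Fix $y\in K$ and condition on which samples contain $y$.

For each integer $i$, the items $x\notin S_1$ with $j_1(x)=j_1(y)+i$ form one run of nonmembers of $S_1$. Scanning outward from $y$ shows that this run has expected size at most $2g_1$. By (3), the expected number of $x$ with $\hat j_1(x)=j_1(y)+i$ is therefore $O(g_1)$, uniformly in $i$. Hence the expected number of $x$ with $y\in P_2(x)$ is at most
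$$\frac1{g_1}\,O(Lg_1)+\frac1{g_2}\sum_i2^{-|i|}O(g_1)=O(L+B_2).$$
Summing over $y\in K$ proves the claim. ∎

**Lemma 5.** Condition on $S_0$, fix $x\in K$, and condition on $x\notin R$. Let $J_t$ be the cell of $P_t(x)$ that contains $x$. Then $\mathbb E|J_t|=O(g_t)$ for $1\le t\le r-1$.

*Proof.* Clearly $\mathbb E|J_1|\le2g_1$. Let $t\le r-2$ and $\Delta=|\hat j_t(x)-j_t(x)|$. By (3), given $P_t(x)$ we have $\mathbb E2^\Delta\le3$ and $\Pr[\Delta>\lceil L\rceil]\le n^{-2}$.

Condition on $P_t(x)$ and $\hat j_t(x)$. These are independent of $S_{t+1}$. If $\Delta\le\lceil L\rceil$, rule (i) keeps the pivots bounding $J_t$ in $K$, so $J_{t+1}\subseteq J_t$.

Let $N=|S_{t+1}\cap J_t|$, and let $m$ be the number of pivots that rule (ii) chooses in $J_t$. Given $m$, these form a uniformly random $m$-subset of $J_t\setminus\{x\}$. On each side of $x$, the run of unchosen items has expected length at most $|J_t|/(m+1)-1$. So the new cell has expected size at most $2|J_t|/(m+1)$.

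For $X\sim\mathrm{Bin}(h,p)$ we have $\mathbb E[1/(X+1)]\le1/((h+1)p)$. Apply this first to $m$ given $N$, and then to $N\sim\mathrm{Bin}(|J_t|-1,1/g_{t+1})$:
$$\mathbb E\frac1{m+1}\le2^\Delta\Big(\mathbb E\frac1{N+1}+\frac1{B_{t+1}}\Big)\le2^\Delta\Big(\frac{g_{t+1}}{|J_t|}+\frac1{B_{t+1}}\Big).$$
Removing the conditioning gives
$$\mathbb E|J_{t+1}|\le6g_{t+1}+6\,\mathbb E|J_t|/B_{t+1}+1/n.$$
The lemma follows by induction. ∎

#### The last round

For $x\in K\setminus R$, let $I_x$ be the open real interval between the two neighbors of $x$ in $P_{r-1}(x)\cup\{0,|K|+1\}$. These neighbors are known from the reliable comparisons of round $r-1$. For $x\in K\cap R$, let $I_x=\{x\}$.

The order of all endpoints is known. So we know which intervals intersect, and we know the order of any two items whose intervals are disjoint. In round $r$, reliably compare all pairs whose intervals intersect. This sorts $K$.

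Charge each such pair to the item with the longer interval. An item whose interval has length $h$ is charged at most $4h$ times. By Lemma 5, the expected cost is $O(kg_{r-1}L)=O(M)$.

The error probability is at most $0.02+o(1)$. This completes the upper bound in Theorem 1.

## 5. Tools for the lower bounds

In Sections 5 and 6, the ranking $\pi$, which maps items to ranks, is uniformly random. By fixing its coins, we may assume that the algorithm is deterministic, always makes at most $M$ comparisons, and succeeds with probability at least $2/3$.

Let $h_t$ be the transcript of the first $t$ rounds. It determines the comparisons of round $t+1$. Let $\deg_t(i)$ count the round-$t$ comparisons involving $i$, with multiplicity.

Given the full transcript, an item that was never compared is best with probability exactly $1/n$. So the success probability is at most $(2M+1)/n$, and
$$M\ge n/4.\tag{4}$$

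**Switching.** An *outcome* is a pair $(\pi,h_t)$. In the noisy model, changing $\pi$ in a way that reverses at most $a$ of the comparisons in $h_t$ changes the probability of the outcome by a factor of at most $2^a$.

Suppose every outcome in an event $A$ has at least $f$ *moves*, each leading to an outcome at least $\rho$ times as likely. Suppose also that each outcome is the target of at most $b$ moves. Summing the probabilities of the targets over all moves gives
$$\Pr[A]\le\frac b{f\rho}.\tag{5}$$
Likelihood-ratio arguments of this kind, in particular swaps of adjacent items, appear in [BMW, BMP].

**Lemma 6.** With or without noise, let $U$ be the event that, for some $s\le\min(k,n-1)$, the items of ranks $s$ and $s+1$ are never compared. Then $\Pr[U]\le2/3$.

*Proof.* For a successful outcome in $U$, swap the first such pair. The result is a failing outcome of the same probability. The map is injective, since $s$ is the first position at which the output is wrong. So the success probability $p$ satisfies $p-\Pr[U^c]\le1-p$, and $p\ge2/3$ gives the claim. ∎

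Let $I$ be an independent uniformly random item. Let $X_t(v)$ count the round-$t$ comparisons between $I$ and items at rank distance at most $v$ from it. Let $G_t(u)$ be the event $X_1(u)=\dots=X_t(u)=0$.

**Lemma 7 (locality).** With or without noise, for all $s,\kappa\in[n]$, $v>0$, $0<u\le n$ and $t\ge2$:

- **(a)** $\mathbb E[X_1(v)\mid\pi(I)=s]\le8Mv/n^2$.
- **(b)** $\mathbb E[X_t(v)\mathbf 1_{G_{t-1}(u)}\mid\pi(I)\le\kappa]\le4Mv/(\kappa u)$.
- **(c)** $\mathbb E[\deg_2(I)\mathbf 1_{G_1(u)}\mid\pi(I)=s]\le2M/u$.

Consequently, for $0<\delta<1$ and $t\ge1$,
$$\Pr[G_t(u_t)\mid\pi(I)\le\kappa]\ge1-t\delta,\qquad\text{where }u_t=\Big(\frac\delta8\Big)^t\frac{n^2}M\Big(\frac\kappa M\Big)^{t-1}.\tag{6}$$

*Proof.* For (a), the item $I$ has on average at most $2M/n$ first-round comparisons. Each opponent is within distance $v$ with probability at most $2v/(n-1)$.

For (b) and (c), condition on $I$, the relative order of the other items, $h_{t-1}$, and the correct answers to all comparisons in $h_{t-1}$. The compatible ranks of $I$ form an interval $J$. They all give $h_{t-1}$ the same likelihood, so $\pi(I)$ is uniform on $J$. The comparisons of round $t$ are now fixed. Moreover, $G_{t-1}(u)$ can hold only if $|J|\ge u$.

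Any given opponent is within distance $v$ for at most $2v$ ranks of $I$. Since $\mathbb E\deg_t(I)\le2M/n$, we obtain
$$\mathbb E[X_t(v)\mathbf 1_{G_{t-1}(u)}]\le\frac{2M}n\cdot\frac{2v}u,\qquad \mathbb E[\deg_t(I)\mathbf 1_{G_{t-1}(u)}\mathbf 1_{\pi(I)=s}]\le\frac{2M}n\cdot\frac1u.$$
Dividing by $\kappa/n$ and by $1/n$ gives (b) and (c).

By (4), $n\ge u_1\ge u_2\ge\cdots$. By (a), (b) and Markov's inequality, each round adds at most $\delta$ to the failure probability in (6). ∎

**The noiseless lower bound.** Take $\kappa=k$ and $\delta=1/(10r)$. If $u_r\ge1$, then (6) gives $\Pr[U]\ge0.9$, contradicting Lemma 6. So $u_r<1$. Together with (4), this gives
$$\mathsf{MC}_r(n,k)=\Omega\big((n^2k^{r-1})^{1/r}+n\big).$$
By truncation the same bound holds for $\mathsf{LV}_r$, as was shown in [BMP]. Parts 1 and 3 of Theorem 2 are proved.

## 6. Noisy lower bounds

### 6.1 The term $nL$

This bound is known [FRPU, CMM], and we include a short proof. By monotonicity, assume $k\le n/4$.

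In a successful outcome, at least $n/4$ items outside the top $k$ take part in at most $4M/n$ comparisons each. A move reinserts one of them at any of the top $k$ ranks. In the target, the moved item is the unique top-$k$ item missing from the output, so only its old rank is undetermined.

Thus (5) applies with $f=nk/4$, $\rho=2^{-4M/n}$ and $b=n$. It gives $M\ge\frac n4\log(k/6)$. With (4), we conclude that, for an absolute constant $c_0>0$ and all $k$,
$$M\ge c_0nL.\tag{7}$$

### 6.2 The term $F=(n^2k^{r-1}L^2)^{1/r}$

By (7) we may assume $F\ge nL$. As in (2), this gives $F\le k^2$, and so $k\ge\sqrt n$. Suppose that $M\le\eta F$, where $\eta>0$ is a sufficiently small constant. Put
$$\kappa=\lfloor k/2\rfloor,\qquad a=\tfrac1{10}\log k,\qquad v=\lceil400M/(\kappa a)\rceil.$$
By (7), $v=\Theta(M/(kL))$. Since $M\le k^2$, we have $v\le k/2$.

Call a pair *light* if it is compared at most $a$ times in all $r$ rounds together. This is determined by $h_{r-1}$. Call an item of rank at most $\kappa$ *mobile* if

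1. in rounds $1,\dots,r-1$ it has at most $a$ comparisons with items within rank distance $v$, and
2. it belongs to at most $v/2$ pairs that are not light.

**Most top items are mobile.** Condition on $\pi(I)\le\kappa$. The expected number of non-light pairs containing $I$ is at most $2M/(\kappa a)\le v/200$. So condition 2 fails with probability at most $0.01$.

Take $\delta=1/(100r)$ and $u=u_{r-2}$ in (6). Then
$$u=\Theta\big(n^2k^{r-3}/M^{r-2}\big)=\Theta\big((F/M)^rv^2\big).$$
For small $\eta$ we therefore have $u\ge v$, and Lemma 7(b) gives
$$\mathbb E[X_{r-1}(v)\mathbf 1_{G_{r-2}(u)}\mid\pi(I)\le\kappa]=O(Lv^2/u)=O(\eta^rL)\le a/100.$$
So condition 1 fails with probability at most $0.02$. By Markov's inequality, with probability at least $0.94$ there are at least $\kappa/2$ mobile items.

**There are many light adjacent pairs.** Let $Y$ count the $s<k$ for which the items of ranks $s,s+1$ form a light pair. Let $A$ be the set of outcomes $(\pi,h_{r-1})$ with at least $\kappa/2$ mobile items and $Y\le\sqrt k$.

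A move chooses a mobile item $i$, and an item $j$ among the $v$ items following $i$ such that $\{i,j\}$ is light. It reinserts $i$ immediately after $j$. We may take $f=\kappa v/4$ and $\rho=2^{-a}=k^{-0.1}$.

A move preserves the top-$k$ set and creates at most three adjacent pairs. So the target has $Y\le\sqrt k+3$. The moved item is the second member of one of the pairs counted by $Y$, and it has at most $v$ possible old ranks. Thus we may take $b=(\sqrt k+3)v$, and (5) gives $\Pr[A]=O(k^{-0.4})$.

**Many light adjacent pairs force an error.** For a successful outcome $(\pi,h_r)$ with $Y>\sqrt k$, a move swaps one of the pairs counted by $Y$. The target determines the move, as in Lemma 6. By (5) with $f=\sqrt k$, $\rho=k^{-0.1}$ and $b=1$, such outcomes have total probability at most $k^{-0.4}$.

The success probability is therefore at most $0.06+o(1)$, a contradiction. Hence $M=\Omega(F)$.

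### 6.3 The term $n\sqrt{L\lambda}$, where $\lambda=\log^{(r-2)}n$

Let $d=M/n$, and suppose that $d^2\le\eta L\lambda$ for a sufficiently small constant $\eta$. By (7), $L\le\eta\lambda/c_0^2$. So we may assume
$$k\le2^{\lambda/5}\le n^{1/5},\qquad d\le\lambda\le\log n.$$

Call an item *quiet* if it takes part in at most $\lambda/10$ comparisons in the first two rounds. This is determined by $h_1$. Call $s\le k$ a *quiet position* if the items of ranks $s$ and $s+1$ are both quiet. The next two claims together contradict Lemma 6.

**Claim A.** With probability at least $0.9$, there is a quiet position.

*Proof.* First let $k\le10^6$, so that $d^2=O(\eta\lambda)$. Take $u=n/(1000d)$ and condition on $\pi(I)=s$, for $s=1$ or $2$. By Lemma 7(a), $G_1(u)$ fails with probability at most $0.008$. By Lemma 7(c),
$$\mathbb E[(\deg_1(I)+\deg_2(I))\mathbf 1_{G_1(u)}\mid\pi(I)=s]\le2d+2000d^2=O(\eta\lambda).$$
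For small $\eta$, position 1 is thus quiet with probability at least $0.9$.

Now let $k>10^6$. Put $\varepsilon=\min(c_0,1/640)$ and $m=\lfloor\varepsilon nL/d\rfloor$. Then $m\le n$ and $k=o(m)$. Let $T$ be the set of the best $m$ items.

The expected number of first-round comparisons inside $T$ is at most $M(m/n)^2\le\varepsilon Lm$. With probability at least $0.95$ there are at most $20\varepsilon Lm$ of them. In that case at most $m/4$ members of $T$ take part in more than $160\varepsilon L$ such comparisons. Also, for small $\eta$, the number of items that are not quiet is at most
$$20M/\lambda\le20\eta nL/d\le m/4.$$
Call a member of $T$ *eligible* if it is quiet, has rank greater than $k+1$, and has at most $160\varepsilon L$ first-round comparisons inside $T$. We have shown that, with probability at least $0.95$, there are at least $m/3$ eligible items.

Let $A$ be the set of outcomes $(\pi,h_1)$ with at least $m/3$ eligible items but no quiet position. A move chooses $s\le k$ and an ordered pair of distinct eligible items, and reinserts them at ranks $s,s+1$. They cross only members of $T$. So we may take $f=km^2/10$ and $\rho=2^{-320\varepsilon L}\ge(2k)^{-1/2}$.

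In the target, $s$ is a quiet position. Every other quiet position is $s-1$ or $s+1$, since any other adjacent pair at a position at most $k$ was already such a pair before the move. The target therefore leaves at most three choices for $s$, and at most $m^2$ choices for the old ranks. By (5), $\Pr[A]\le30\sqrt{2k}/k<0.05$. ∎

**Claim B.** With probability $1-o(1)$, there is no quiet position whose two items are ever compared with each other.

*Proof.* Let $(I,I')$ be an independent uniformly random ordered pair of distinct items. Let $D_t$ count the comparisons in rounds $1,\dots,t$ that involve $I$ or $I'$. Then $\mathbb ED_t\le4d$. Write $\Pr_s$ and $\mathbb E_s$ for conditioning on $\pi(I)=s$ and $\pi(I')=s+1$.

The ranks of $I,I'$ are independent of their identities and of the relative order of the other items. Changing only these two ranks changes the likelihood of $h_t$ by a factor of at most $2^{D_t}$. So for every $a\ge0$ and every nonnegative function $\phi$ of $(I,I',h_t)$,
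$$\mathbb E_s[\phi\,\mathbf 1_{D_t\le a}]\le2^a\,\mathbb E\phi.\tag{8}$$

Put $a_2=\lambda/5$ and $a_{t+1}=2^{3a_t}$. This sequence is increasing. By induction, $a_t\le\frac15\log^{(r-t)}n$ for $2\le t\le r-1$.

For $2\le t\le r-2$, apply (8) with $\phi=D_{t+1}$, which is a function of $(I,I',h_t)$:
$$\Pr\nolimits_s[D_t\le a_t,\ D_{t+1}>a_{t+1}]\le4d\,2^{a_t}/a_{t+1}\le4d\,2^{-2\lambda/5}.$$
Whether $I$ and $I'$ are ever compared is a function of $(I,I',h_{r-1})$. So (8) also gives
$$\Pr\nolimits_s[D_{r-1}\le a_{r-1},\ I\text{ and }I'\text{ are compared}]\le n^{1/5}M\Big/\binom n2=O(dn^{-4/5}).$$
If both items are quiet, then $D_2\le a_2$. Hence the probability that $s$ is quiet and its two items are compared is $O(\lambda2^{-2\lambda/5})$. Summing over $s\le k\le2^{\lambda/5}$ gives $o(1)$. ∎

This completes the proof of Theorem 1.

## 7. Three rounds without error

It remains to prove $\mathsf{LV}_3(n,k)=\Omega(n\sqrt\ell)$. The idea is that a zero-error algorithm must prepare for the unlikely event that its pivots all rank well inside the top $k$. There are $\Omega(\ell)$ scales at which this can happen. With budget $dn$, it can protect only $O(d^2)$ of them.

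By monotonicity we may assume $k\le\sqrt n$. By the linear lower bound we may assume that $\ell$ exceeds a large constant. Put $y=\sqrt n/k$ and $d=10^{-4}\sqrt\ell\ge1$. Suppose that some zero-error algorithm has expected cost at most $dn$.

Give the items independent uniform values $x_i\in[0,1]$, with smaller values better. Fix the coins so that the algorithm is deterministic, is always correct, and has average cost at most $dn$. Its first round is a fixed list of at most $dn$ comparisons. Define
$$m=\lfloor\ell/4\rfloor,\quad t_1=\max(y,\ell),\quad t_{j+1}=2^{2^{t_j}},\quad a_j=t_j/\sqrt n,\quad\theta=1/(1000d).$$
We have $\log^*t_{m+1}\le\log^*y+\log^*\ell+\ell/2\le\log^*n-2$. Therefore
$$t_{m+1}\le\log n,\qquad k\ge\sqrt n/\log n,\qquad ma_{m+1}\le\theta.$$

For $j\le m+1$, let $W_j=\{i:x_i\le a_j\}$. Let $U_j$ consist of the members of $W_j$ that have a first-round opponent of value at most $ma_j$. The sets $U_j$ increase with $j$, and
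$$\mathbb E|U_j|\le2dn\cdot a_j\cdot ma_j\le t_j^4.$$
For a set $V$, write $\deg_2(V)=\sum_{i\in V}\deg_2(i)$.

**Step 1: some scale receives few comparisons.** The event that $i$ has no first-round opponent of value at most $ma_j$ does not depend on $x_i$. On this event, $h_1$ is constant as $x_i$ ranges over $[0,ma_j]$, and hence so is $\deg_2(i)$. It follows that
$$\mathbb E\deg_2(W_j\setminus U_j)\le2dn/m\qquad(j\le m+1).$$
The sets $U_{j+1}\setminus U_j$ are disjoint, so some $j\le m$ has $\mathbb E\deg_2(U_{j+1}\setminus U_j)\le2dn/m$. Fix this $j$ and put $V=W_{j+1}\setminus U_j$. Then
$$\mathbb E\deg_2(V)\le4dn/m.$$

**Step 2: most of $W_{j+1}$ is not compared with $V$.** Call $i$ *free* if it has no first-round opponent of value at most $\theta$. This does not depend on $x_i$. Let $e_i$ count the second-round comparisons between $i$ and $V\setminus\{i\}$, so that $\sum_ie_i=\deg_2(V)$.

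If $i$ is free, varying $x_i$ in $[0,\theta]$ changes neither $h_1$ nor $V\setminus\{i\}$. The latter holds because no member of $W_j$ is a first-round opponent of $i$. So $e_i$ does not change either. With $w=a_{j+1}n$, we get
$$\mathbb E\sum_{\text{free }i\in W_{j+1}}e_i\le\frac{a_{j+1}}\theta\cdot\frac{4dn}m=\frac{4000d^2}m\,w\le0.002w.$$
The expected number of non-free members of $W_{j+1}$ is at most $2dn\theta a_{j+1}=0.002w$. Also $\mathbb E|W_j|\le0.001w$.

Let $Z$ be the set of free items $i\in W_{j+1}\setminus W_j$ with $e_i=0$. Then $\mathbb E|W_{j+1}\setminus Z|\le0.005w$. Since $|W_{j+1}|$ is binomial with mean $w\ge\sqrt n$, we have $|Z|\ge w/2$ with probability at least $0.9$.

Put $\tau=k/(20n)$. Let $A$ be the event that

- $|Z|\ge w/2$,
- $|U_j|\le10t_j^4$, and
- at most $k/2$ items have value at most $\tau$.

By Markov's inequality, $\Pr[A]\ge1/2$.

**Step 3: move $U_j$ into the top $k$.** Let $\rho=\tau/a_j=1/(20yt_j)\ge1/(20t_j^2)$. Define a map $\Phi$ on inputs by multiplying the values of the members of $U_j$ by $\rho$.

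This map preserves the sets $\{i:x_i\le a_j\}$ and $\{i:x_i\le ma_j\}$. It therefore preserves $U_j$, and so it is injective. On the region where $U_j$ equals a given set $U$, it is linear with determinant $\rho^{|U|}$. Hence
$$\Pr[\Phi(A)]\ge\tfrac12(20t_j^2)^{-10t_j^4}.\tag{9}$$
A first-round opponent of a member of $U_j$ either lies in $U_j$ or has value greater than $a_j$. Thus $\Phi$ preserves $h_1$, and with it the list of second-round comparisons.

**Step 4: round 3 is expensive on $\Phi(A)$.** Take $x\in A$, let $Z=Z(x)$, and run the algorithm on $\Phi(x)$. Every first- or second-round opponent of a member of $Z$ either lies in $U_j$, and so now has value at most $\tau$, or has value greater than $a_{j+1}$. The values of the members of $Z$ can therefore be changed arbitrarily within $(\tau,a_{j+1}]$ without changing $h_2$.

At most $k/2+10t_j^4\le k-2$ items have value at most $\tau$. So any two members of $Z$ can be given values just above $\tau$, in either order, making them adjacent within the top $k$. The two resulting inputs have the same $h_2$ and different correct outputs. Only a direct comparison of the two items distinguishes them.

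Hence, on input $\Phi(x)$, round 3 compares all pairs in $Z$. There are at least $w^2/16=t_{j+1}^2n/16$ such pairs. By (9),
$$d\ \ge\ \tfrac1{32}(20t_j^2)^{-10t_j^4}\,t_{j+1}^2\ >\ t_j\ \ge\ \ell,$$
where the strict inequality holds because $t_{j+1}=2^{2^{t_j}}$ and $t_j$ is large. This contradicts $d=10^{-4}\sqrt\ell$, and completes the proof of Theorem 2. ∎
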